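\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}
\usepackage[shortlabels]{enumitem}

\newcommand{\DC}{\textsc{DoubleCoverage}\xspace}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\up}{\mathit{up}}
\newcommand{\dn}{\mathit{down}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}

\title{Online $k$-Taxi via Double Coverage and Counting Edge Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the online $k$-taxi problem, $k$ servers in a metric space carry passengers between requested pairs of points, and only the distance driven empty is charged. Buchbinder, Coester and Naor proved that the \emph{Double Coverage} algorithm has competitive ratio $\sum_{h=1}^{\min\{k,d\}}\binom{k}{h}$ on HSTs of depth $d$, and $O(k^d)$ on weighted trees of depth $d$. Their proof builds dual solutions backwards in time. Lalani recently gave a proof by potential functions.

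We give a simpler proof of both bounds, with the same constants. One inequality compares the algorithm with the optimum, and the rest is a count of edge crossings. The counts obey Pascal's recurrence on HSTs and a geometric recurrence on general trees. The height potential and the depth-dependent coefficients on which both earlier proofs rely are not needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

The $k$-taxi problem of Fiat, Rabani and Ravid~\cite{FRR90} asks how to dispatch $k$ servers in a metric space to passengers who appear one at a time. Each passenger names a start and a destination, and must be assigned a server before the next passenger is known. The ride itself is free, so an algorithm pays only for driving empty. When every destination equals its start, this is the $k$-server problem.

On trees, a natural way to reach a passenger is \DC: every server that has no other server between itself and the passenger drives towards the passenger, all at the same speed. For the $k$-server problem, this algorithm has a short classical analysis. That analysis keeps track of the distances between the servers, and so it breaks down when free rides can change these distances. The purpose of this paper is to give a comparably short analysis for the $k$-taxi problem.

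\subsection{Related Work and Known Results}

For the $k$-server problem, \DC is $k$-competitive on the line~\cite{CKPV91} and on trees~\cite{CL91}. For the $k$-taxi problem on hierarchically well-separated trees (HSTs), Coester and Koutsoupias~\cite{CK19} gave a randomized $(2^k-1)$-competitive algorithm and showed that no deterministic algorithm has a smaller ratio. On general metrics, Gupta, Kumar and Panigrahi~\cite{GKP24} obtained a randomized ratio polylogarithmic in $k$, the number of points and the aspect ratio. Very recently, Coester, Huang and Poon~\cite{CHP26} obtained a deterministic ratio of $81^{k-1}$ on every metric.

The bounds on \DC that we reprove are due to Buchbinder, Coester and Naor~\cite{BCN23}, who also showed that they are tight: exactly on HSTs, and up to a factor depending on the depth on general trees. Their analysis transforms the dual of a linear program and constructs two solutions to it in reverse time. The solution for HSTs is combined with a potential that weights each server's height by a coefficient depending on its rank and level. The solution for general trees is governed by two sequences of depth-dependent coefficients, chosen to satisfy a system of inequalities.

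The closest work to ours is that of Lalani~\cite{Lal26}, who removed the linear program. Lalani considers, for each cut of the tree, the difference between the numbers of online and offline servers below it, and builds one potential for HSTs and another for general trees. The first includes the height potential of~\cite{BCN23}. The second weights the cut differences by the two coefficient sequences of~\cite{BCN23}.

\subsection{Our Contribution}

We give a self-contained proof of the main theorem of~\cite{BCN23}. For a given request sequence, let $\cost$ be the cost of \DC, and let $\OPT$ be the optimal offline cost from the same initial configuration.

\begin{theorem}[\cite{BCN23}]\label{thm:main}
For every request sequence of the $k$-taxi problem,
\begin{enumerate}[(a)]
\item\label{it:hst} $\cost\le c_{kd}\cdot\OPT$ on HSTs of depth $d$, where $c_{kd}=\sum_{h=1}^{\min\{k,d\}}\binom{k}{h}$;
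\item\label{it:tree} $\cost\le O(k^d)\cdot\OPT$ on weighted trees of depth $d$.
\end{enumerate}
\end{theorem}

In part~\ref{it:tree} we recover the exact constant of~\cite{BCN23}; see Theorem~\ref{thm:tree}.

\paragraph{Techniques.}
Instead of paying for each step of the algorithm as it occurs, we count the moves of the whole run. Call a step a \emph{root step} if every moving server goes towards the root. Three facts drive the count.
\begin{enumerate}
\item The optimum pays for the root steps.
\item Any other ascent is accompanied by a descent on a level closer to the root.
\item Descents are bounded by ascents on the same levels, up to an error of $\OPT$ on general trees.
\end{enumerate}
The last two facts bound the traffic on the top $\ell$ levels by the traffic on the top $\ell-1$ levels, and the competitive ratios are the solutions of the resulting recurrences. Nothing has to be guessed in advance. The only potential is an unweighted sum of cut differences, and it is used once, in a lemma shared by both parts of the theorem.

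Several ingredients are not new. The unit steps, the distinction between root steps and other steps, and the ranking of servers by height come from~\cite{BCN23}, where the first fact is implicit in the dual solution for HSTs. The sign argument in Lemma~\ref{lem:main} is that of Lalani~\cite{Lal26}. It is a form of the matching estimate for \DC from the $k$-server literature~\cite{CL91,BEJKP18}, and the invariance of the matching distance under rides was used in~\cite{CK19}. Our contribution is the formulation of Lemma~\ref{lem:main} for an arbitrary set of edges, together with the two counting arguments that replace the remainder of the earlier proofs.

\subsection{Organization}

Section~\ref{sec:pre} fixes notation and describes a single step of the algorithm. Section~\ref{sec:opt} compares the algorithm with the optimum. Sections~\ref{sec:hst} and~\ref{sec:tree} prove parts~\ref{it:hst} and~\ref{it:tree} of Theorem~\ref{thm:main}.

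\section{Preliminaries}\label{sec:pre}

\paragraph{The $k$-Taxi Problem.}
A request is a pair of points $(s,s')$. To serve it, an algorithm brings a server to $s$, paying for all distance traveled, and then \emph{relocates} one server from $s$ to $s'$ at no cost. By the triangle inequality, we may assume that the offline algorithm moves only the server that serves the request.

\paragraph{Trees and HSTs.}
We work on a tree with root $r$ and positive edge lengths. Its \emph{depth} $d\ge1$ is the largest number of edges on a path from $r$ to a leaf. An edge has \emph{level} $\ell$ if it is the $\ell$th edge on a path starting at $r$. On a general tree, any vertex may be requested. In an HST, all leaves have depth $d$, all edges of one level have the same length, and these lengths decrease geometrically with the level; we will not use the last property. The requests and the initial server positions in an HST are leaves.

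As in~\cite{BCN23}, we take the lengths to be integers\footnote{Scaling extends our bounds to rational lengths, and a limit extends them to real lengths, where the servers move continuously. Indeed, on a fixed request sequence the run is determined by finitely many comparisons between integer linear combinations of the lengths (which server reaches a vertex next). Given the outcomes, $\cost$ is linear in the lengths. There are arbitrarily close rational lengths that give the same outcomes and keep equal lengths equal. Finally, $\OPT$ is continuous in the lengths, and our bounds have no additive term.} and subdivide each original edge into \emph{short edges} of length $1$, which inherit its level. Subdivision vertices are never requested. Let $E$ be the set of short edges. We name each short edge by its lower endpoint, and write $V_u$ for the set of vertices in the subtree rooted at $u$. An \emph{ascent} or \emph{descent} is a move of one server across one short edge, towards or away from the root respectively. Relocations count as neither.

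\paragraph{The Double Coverage Algorithm.}
Given a request $(s,s')$, call an occupied vertex \emph{unobstructed} if its path to $s$ contains no other occupied vertex.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\DC: Until $s$ is occupied, repeat the following \emph{step}: from every unobstructed vertex, simultaneously move one server across one short edge towards $s$. Then relocate a server from $s$ to $s'$.
\end{minipage}}
\end{center}

A descending server starts at an ancestor of $s$, and only the lowest occupied ancestor can be unobstructed. So a step contains at most one descent. If it contains one, let $b$ be the vertex at which the descent ends. Otherwise we call it a \emph{root step} and set $b=r$. In both cases $s\in V_b$. Let $U$ be the set of vertices from which a server ascends.

\begin{obs}\label{obs:step}
At the start of any step:
\begin{enumerate}[(i)]
\item\label{it:cover} The sets $V_u$, $u\in U$, are disjoint subsets of $V_b\setminus\{s\}$, and together they contain every server of \DC that is in $V_b$.
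\item\label{it:level} If the step is not a root step, then every edge $u\in U$ has a strictly larger level than the edge $b$.
\end{enumerate}
\end{obs}
\begin{proof}
\ref{it:cover} Let $u\in U$. Then $s\notin V_u$, because the server at $u$ ascends. Also $u\in V_b$, because otherwise the descending server would obstruct $u$. No vertex of $U$ lies below another, since it would be obstructed. For a server in $V_b$, the last occupied vertex $u$ on its path to $s$ is unobstructed. It lies in $V_b$, where no descent starts, so $u\in U$. As the path visits $u$ and ends outside $V_u$, it starts in $V_u$.

\ref{it:level} We have $u\in V_b$. If the levels were equal, $u$ and $b$ would be parts of the same original edge, and $V_b\setminus V_u$ would consist of subdivision vertices. But this set contains $s$.
\end{proof}

\section{A Lower Bound on the Optimal Cost}\label{sec:opt}

Fix a request sequence and an optimal offline solution. For $F\subseteq E$, let $\up(F)$ and $\dn(F)$ be the total numbers of ascents and descents that \DC makes across edges of $F$. Define $\up^*(F)$ and $\dn^*(F)$ in the same way for the offline solution. Thus $\cost=\up(E)+\dn(E)$ and $\OPT=\up^*(E)+\dn^*(E)$. Let $R$ be the total number of root steps.

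\begin{lemma}\label{lem:main}
For every $F\subseteq E$,
\[
R+\dn(F)-\up(F)\;\le\;\dn^*(F)+\up^*(E\setminus F).
\]
In particular, $F=\emptyset$ gives $R\le\up^*(E)$.
\end{lemma}
\begin{proof}
For each request, let the offline algorithm move first, then let \DC perform its steps, and then let both relocate together. Let $f_u$ be the number of online servers in $V_u$ minus the number of offline servers in $V_u$, so that $f_r=0$ at all times. Put
\[
\Phi=\sum_{u\in E}\max\{f_u,0\}.
\]
Initially every $f_u$ is $0$, and a joint relocation changes no $f_u$. An offline ascent raises $\Phi$ by at most $1$, and an offline descent does not raise it.

Consider a step of \DC. By Observation~\ref{obs:step}\ref{it:cover}, the set $V_b\setminus\bigcup_{u\in U}V_u$ contains the offline server at $s$ and no online server. So before the step,
\[
\sum_{u\in U}f_u>f_b .
\]
The step subtracts $1$ from $f_u$ for each $u\in U$ and, unless it is a root step, adds $1$ to $f_b$. If $f_b<0$, then no term of $\Phi$ grows. If $f_b\ge0$, then some $u\in U$ has $f_u\ge1$, and its term drops by $1$. This drop cancels the growth of the term of $b$, or, in a root step (where $f_b=f_r=0$), it is a net decrease. Hence no step raises $\Phi$, and every root step lowers it by at least $1$. At the end of the sequence we therefore have
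\[
\up^*(E)-R\;\ge\;\Phi\;\ge\;\sum_{u\in F}f_u\;=\;\dn(F)-\up(F)-\dn^*(F)+\up^*(F).\qedhere
\]
\end{proof}

\section{The $k$-taxi Problem on HSTs}\label{sec:hst}

We now prove Theorem~\ref{thm:main}\ref{it:hst}. The \emph{height} of a point is its distance to the leaves below it. In an HST, each level occupies its own interval of heights. By Observation~\ref{obs:step}\ref{it:level}, a descending server therefore never passes an ascending one in height. Since heights are integers between steps, no two servers swap their order by height during a step. In each step we can thus give the servers \emph{ranks} $1,\dots,k$, from highest to lowest, that are valid throughout the step.

The $i$th largest height starts at $0$, follows the server of rank $i$ in each step, and is unaffected by relocations, which go from leaf to leaf. Because it starts at the bottom, it crosses each unit interval downwards at most as often as upwards. Hence, over the whole run,
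\begin{equation}\label{eq:balance}
\text{on each level, each rank makes at most as many descents as ascents.}
\end{equation}

Let $N_{i\ell}$ be the number of ascents made by ranks $1,\dots,i$ on levels $1,\dots,\ell$, so that $N_{0\ell}=N_{i0}=0$. For $i,\ell\ge1$, the difference $N_{i\ell}-N_{i-1,\ell}$ counts the steps in which rank $i$ ascends on a level at most $\ell$. At most $R$ of these are root steps. By Observation~\ref{obs:step}\ref{it:level}, each of the others contains a descent by a rank at most $i-1$ on a level at most $\ell-1$. By~\eqref{eq:balance}, there are at most $N_{i-1,\ell-1}$ such descents. So
\[
N_{i\ell}\;\le\;N_{i-1,\ell}+N_{i-1,\ell-1}+R .
\]

The number $c_{i\ell}$ counts the non-empty subsets of $\{1,\dots,i\}$ of size at most $\ell$. Splitting them according to whether they contain $i$ gives Pascal's rule
\[
c_{i\ell}\;=\;c_{i-1,\ell}+c_{i-1,\ell-1}+1 ,
\]
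with $c_{0\ell}=c_{i0}=0$. By induction on $i$, it follows that $N_{i\ell}\le c_{i\ell}R$.

Offline servers travel from leaf to leaf, so $\OPT=2\,\up^*(E)$. Using~\eqref{eq:balance} and Lemma~\ref{lem:main}, we conclude that
\[
\cost\;\le\;2N_{kd}\;\le\;2c_{kd}R\;\le\;2c_{kd}\,\up^*(E)\;=\;c_{kd}\cdot\OPT. \tag*{\qedsymbol}
\]

\section{The $k$-taxi Problem on Weighted Trees}\label{sec:tree}

On a general tree, relocations change heights and~\eqref{eq:balance} can fail. Lemma~\ref{lem:main} takes its place, and ranks are no longer needed. We prove Theorem~\ref{thm:main}\ref{it:tree} in the following precise form.

\begin{theorem}[\cite{BCN23}]\label{thm:tree}
On a weighted tree of depth $d$, we have $\cost\le\rho\cdot\OPT$, where
\[
\rho\;=\;2k\sum_{j=0}^{d-1}(k-1)^j-1\;\le\;2k^d-1 .
\]
That is, $\rho=1$ for $k=1$, $\rho=4d-1$ for $k=2$, and $\rho=\frac{2k(k-1)^d-3k+2}{k-2}$ for $k\ge3$.
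\end{theorem}
\begin{proof}
Let $E_\ell$ be the set of short edges of level at most $\ell$, so that $E_0=\emptyset$ and $E_d=E$. A root step contains at most $k$ ascents. Any other step contains at most $k-1$, and if one of them is in $E_\ell$, then the step's descent is in $E_{\ell-1}$ by Observation~\ref{obs:step}\ref{it:level}. Therefore, for $1\le\ell\le d$,
\begin{equation}\label{eq:up}
\up(E_\ell)\;\le\;kR+(k-1)\,\dn(E_{\ell-1}).
\end{equation}
Lemma~\ref{lem:main} gives $\dn(E_\ell)\le\up(E_\ell)-R+\OPT$ and $R\le\OPT$. Together with~\eqref{eq:up}, this yields
\[
\dn(E_\ell)\;\le\;k\cdot\OPT+(k-1)\,\dn(E_{\ell-1}),
\qquad\text{and so}\qquad
\dn(E_\ell)\;\le\;k\sum_{j=0}^{\ell-1}(k-1)^j\cdot\OPT .
\]
Finally, we apply Lemma~\ref{lem:main} with $F=E$, then~\eqref{eq:up} with $\ell=d$, and then $R\le\up^*(E)$ and the bound just obtained:
\begin{align*}
\cost&\le 2\,\up(E)-R+\dn^*(E)\\
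&\le(2k-1)R+\dn^*(E)+2(k-1)\,\dn(E_{d-1})\\
&\le(2k-1)\cdot\OPT+2k\sum_{j=1}^{d-1}(k-1)^j\cdot\OPT\;=\;\rho\cdot\OPT.\qedhere
\end{align*}
\end{proof}

\end{document}
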